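\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\negs}{\operatorname{neg}}
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medbreak}
\newcounter{para}[section]
\renewcommand{\thepara}{\arabic{section}.\arabic{para}}
\newcommand{\para}[1]{\par\medskip\refstepcounter{para}\label{#1}{\bf(\thepara)}\qquad}
\newcommand{\pref}[1]{{\rm(\ref{#1})}}
\begin{document}
\title{\bf Prescribing the associated primes of\\ $\CA$-graded monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which sets of faces of a triangulated cone are the associated
primes of an $\CA$-graded monomial ideal, for some $\CA$. For $d\geq 3$, the
dimensions of the embedded primes may form any subset of $\{0,\dots,d-1\}$.
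Moreover, the chain property fails already with seven variables.
\end{abstract}

\section{Introduction}

\para{intro-setup}
Let $\CA:\Z^n\to\Z^d$ be linear of rank $d\geq1$ with $(\ker\CA)\cap\N^n=0$,
where $\N=\Z_{\geq0}$. An ideal $I\subseteq S=\C[x_1,\dots,x_n]$ is
{\em $\CA$-graded} if it is homogeneous for the grading given by $\CA$ and has the
same multigraded Hilbert function as the toric ideal, cf.\ \cite{St}.
Its dimension is $d$, and its codimension is $c:=n-d$. We consider only monomial
ideals. For these, the condition says that $\CA$ maps
\[
T:=\{u\in\N^n\mid x^u\notin I\}
\]
bijectively onto $\CA(\N^n)$.

For $\ell\subseteq\{1,\dots,n\}$, let $\N^\ell$ and $\Z^\ell$ consist of the
vectors supported in $\ell$. By \cite[Theorem 4.1]{St}, the complex
$\Delta(I):=\{\ell\mid\N^\ell\subseteq T\}$ is a triangulation of the cone
$\CA(\R_{\geq0}^n)$. The associated primes of $I$ are the ideals
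$P^{(\ell)}=(x_i\mid i\notin\ell)$ with $\ell$ in a certain subset
$F(I)\subseteq\Delta(I)$. The dimension of $P^{(\ell)}$ is $\#\ell$.

Throughout, a {\em triangulation} is a rational simplicial fan whose support is a
pointed convex cone $C\subseteq\R^d$ of dimension $d$. We identify its cones,
called faces, with their sets of rays. Faces with $d$, $d-1$, and $d-2$ rays are
called {\em cells}, {\em walls}, and {\em ridges}. The cells of $\Delta(I)$
give the minimal primes, and the empty face stands for the maximal ideal.

\para{intro-results}
An ideal has the {\em chain property} if each embedded prime contains an associated
prime of height one less. Ho\c{s}ten and Thomas \cite{HT} proved this property
for the monomial initial ideals of toric ideals, the {\em coherent} ones.
Gasharov and Peeva \cite{GP} showed that there are no other $\CA$-graded monomial
ideals if $c\leq2$. Altmann \cite{Al} established the chain property for
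$d\leq2$ and gave a counterexample with $d=3$ and $n=16$, whose associated
primes have dimensions $3$, $2$, and $0$.

This leaves the question of what remains of the chain property for $d\geq3$, for
instance whether the gaps are bounded. We show that a local form of Altmann's
two-dimensional theorem holds in every dimension and that, if the interiors of the
cells may be subdivided, it is the only restriction.

{\bf Theorem \pref{universal}/\pref{dimensions}:}
{\em Let $E$ be a set of non-maximal faces of a triangulation $\Delta$. The
following are equivalent.
\begin{itemize}
\item[\rm(a)] There are an $\CA$ and an $\CA$-graded monomial ideal $I$ such that
$\Delta(I)$ refines $\Delta$, keeps all its non-maximal faces, and the embedded
primes of $I$ are exactly the $P^{(\ell)}$ with $\ell\in E$.
\item[\rm(b)] Each ridge in $E$ that lies in the boundary of $C$ is contained in a
wall in $E$.
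\end{itemize}
In particular, for $d\geq3$, every subset of $\{0,\dots,d-1\}$ is the set of
dimensions of the embedded primes of a $d$-dimensional $\CA$-graded monomial ideal.}

Thus, for each $d\geq3$, the maximal ideal can be the only embedded prime.
The constructions behind this theorem use many variables. Concerning
small $n$, we prove the following.

{\bf Theorem \pref{height}/\pref{seven}:}
{\em The associated primes of an $\CA$-graded monomial ideal have height at most
$2^c-1$. The chain property fails for a homogeneous configuration $\CA$ with $d=3$ and
$n=7$, and there are counterexamples for all $d\geq3$ and $c\geq4$.}

The only pairs $(d,c)$ for which the chain property remains undecided are those with
$d\geq3$ and $c=3$. We do not settle them.

\para{intro-tools}
Our main tool is Theorem \pref{classification}. For a {\em fixed} triangulation,
it characterizes the possible sets $F(I)$ by a finite combinatorial condition on
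partitions of the face poset. It rests on the localizations studied in
\S\ref{sec-local}. The required partitions are constructed in
\S\ref{sec-prescribe}, and \S\ref{sec-seven} contains the small example.

These partitions are a variant of the interval partitions that encode Stanley
decompositions, cf.\ \cite{HSY}. The idea of modifying a complex until it admits
a desired partition appears, in another form, in \cite{DGL}. The idea of
surrounding an isolated standard monomial by a cycle of larger layers
is due to Altmann \cite[\S4]{Al}.

\section{Localizations of $\CA$-graded monomial ideals}\label{sec-local}

\para{local}
Let $I$ be an $\CA$-graded monomial ideal and $\Delta=\Delta(I)$. Write
$e_\ell:=\sum_{i\in\ell}e_i$ for sums of unit vectors, and
$\negs(u):=\{i\mid u_i<0\}$. For $\ell\in\Delta$ we set
\[
T_\ell:=\{u\in\Z^n\mid u+Ne_\ell\in T\mbox{ for all }N\gg0\}.
\]
These are the exponents of the non-zero monomials of
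$(S/I)[x_i^{-1}\mid i\in\ell]$. They satisfy $\negs(u)\subseteq\ell$, and we have:
\begin{itemize}
\item[(i)] If $u\in T_\ell$, $v\in\Z^n$, and $0\leq v_i\leq u_i$ for all
$i\notin\ell$, then $v\in T_\ell$.
\item[(ii)] If $u\in T_\ell$ and $\negs(u)\subseteq m\subseteq\ell$, then $u\in T_m$.
\item[(iii)] $\ell\in F(I)$ if and only if some $u\in T_\ell$ lies in no $T_m$ with
$m\supsetneq\ell$.
\end{itemize}
The first two statements hold because $T$ is closed under decreasing coordinates
within $\N^n$. For (iii), recall that $P^{(\ell)}$ is associated if and only if some
$x^u$ with $u\in T_\ell$ is killed by a power of each $x_i$, $i\notin\ell$.
No power of $x_i$ kills $x^u$ precisely when $\ell\cup\{i\}\in\Delta$ and
$u\in T_{\ell\cup\{i\}}$. Now apply (ii).

\para{bijection}
{\bf Lemma:}
{\em For each $\ell\in\Delta$, the map $\CA:T_\ell\to\CA(\N^n+\Z^\ell)$ is bijective.}

{\bf Proof:}
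Injectivity is inherited from $T$. Since $T_\ell+\Z^\ell=T_\ell$, it remains to
find a preimage of a given $q\in\CA(\N^n)$. For $N\in\N$, let $u^N\in T$ have degree
$q+N\CA(e_\ell)$. The set $T$ is a finite union of sets $r+\N^m$ with $m\in\Delta$,
namely of its standard pairs, cf.\ \cite[(2.2)]{Al}. One of them contains $u^N$ for
infinitely many $N$. Dividing by $N$ and passing to the limit, we find that
$\CA(e_\ell)$ lies in the cone $m$. It also lies in the relative interior of
the cone $\ell$, so $\ell\subseteq m$. For any of these $N$ we obtain
$u^N+\N^\ell\subseteq T$. Hence $u^N-Ne_\ell\in T_\ell$ is the desired preimage.
\qed

\para{height}
For coherent ideals, the next bound is due to Ho\c{s}ten and Thomas, who also
showed that it is sharp; see \cite{HT} and \cite[\S5]{Th}. It goes back to the parity
argument of Doignon, Bell, and Scarf, cf.\ \cite{Sc}. We observe that the argument
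can be carried out without a weight vector.

{\bf Theorem:}
{\em Every associated prime of an $\CA$-graded monomial ideal of codimension $c$
has height at most $2^c-1$.}

{\bf Proof:}
Let $\ell\in F(I)$. Choose $u^0\in T_\ell$ with $u^0+e_i\notin T_\ell$ for all
$i\notin\ell$. By Lemma \pref{bijection}, for each $i\notin\ell$ there is a
$u^i\in\Z^n$ with $\CA(u^i)=\CA(u^0)$ and $u^i+e_i\in T_\ell$. As $u^i\neq u^0$, we
have $u^i\notin T_\ell$. So the $i$-th coordinate of $u^i$ is $-1$, while its other
coordinates outside $\ell$ are non-negative. In particular, $u^0$ and the $u^i$ are
pairwise distinct.

Suppose that $n-\#\ell\geq2^c$. Then two of these vectors, say $u$ and $u'$, are
congruent modulo $2\ker\CA$. Their midpoint $p$ is integral and has coordinates
$\geq-\frac12$ outside $\ell$, hence coordinates $\geq0$ there. Write
\[
u-p\;=\;p-u'\;=\;v^+-v^-
\]
with $v^\pm\in\N^n$ of disjoint support. Outside $\ell$, we have $v^+\leq u^0$ if
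$u=u^0$, and $v^+\leq u^i+e_i$ if $u=u^i$. Thus $v^+\in T_\ell$ by \pref{local}(i).
In the same way, $u'$ yields $v^-\in T_\ell$. But $v^+\neq v^-$ have the same degree, a
contradiction.
\qed

For $c\leq2$, only the heights $c$ and $c+1$ can occur. This gives the chain property
in that range without using coherence.

\section{The possible sets of associated primes}\label{sec-class}

\para{blocks}
Let $\Delta$ be a simplicial complex. For $\ell\in\Delta$, we put
$\Delta_{>\ell}:=\{m\in\Delta\mid m\supsetneq\ell\}$.

{\bf Definition:}
A subset $B\subseteq\Delta$ is a {\em block} if it has a least element $\rho$, its
{\em root}, and contains the interval
$[\rho,m]=\{m'\mid\rho\subseteq m'\subseteq m\}$ for each $m\in B$. The maximal
elements of $B$ are its {\em tops}.\\
A subset $F$ of a triangulation $\Delta$ is {\em admissible} if it contains all cells
and if, for each $\ell\in F$, the set $\Delta_{>\ell}$ is a disjoint union of blocks
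all of whose tops belong to $F$.

{\bf Example:}
Let $\Delta$ have the single cell $123$. Then $F=\{\emptyset,12,23,13,123\}$ is
admissible, because
$\Delta_{>\emptyset}=[1,12]\sqcup[2,23]\sqcup[3,13]\sqcup\{123\}$.
This is the set $F(I)$ of the example in \cite{Al}.

\para{classification}
{\bf Theorem:}
{\em Let $\Delta$ be a triangulation of $C\subseteq\R^d$, and let $F\subseteq\Delta$.
There are an $\CA$ and an $\CA$-graded monomial ideal $I$ with $\Delta(I)=\Delta$ and
$F(I)=F$ if and only if $F$ is admissible. In this case, one can achieve
$\CA(\N^n)=C\cap\Z^d$.}

{\bf Proof:}
{\em Step 1: The set $F(I)$ is admissible.}\\
The cells belong to $F(I)$. Let $\ell\in F(I)$, and take $u\in T_\ell$ as in
\pref{local}(iii). For each face $m\supseteq\ell$, Lemma \pref{bijection} provides
exactly one element of $T_m$ of degree $\CA(u)$. Hence the non-empty ones among the sets
\[
B_v:=\{m\in\Delta\mid m\supseteq\ell,\ v\in T_m\},\qquad v\in u+\ker\CA,
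\]
form a partition of $\{\ell\}\cup\Delta_{>\ell}$. By \pref{local}(ii), such a $B_v$ is
a block with root $\ell\cup\negs(v)$. By \pref{local}(iii), its tops lie in $F(I)$.
Finally, $B_u=\{\ell\}$, so the other blocks partition $\Delta_{>\ell}$.

{\em Step 2: A tiling of $\Gamma:=C\cap\Z^d$.}\\
From now on, let $F$ be admissible. Choose $b\in\Z^d$ in the interior of $C$, and an
integer $M$ with $0<\eta(b)<M$ for all primitive inner facet normals $\eta$ of $C$.
Then $b\notin M\Z^d$. For $p\in M\Z^d$, the inequalities $\eta(p)\geq0$ and
$\eta(b+p)\geq0$ are equivalent, so
\begin{equation}\label{shift}
\Gamma\cap(b+M\Z^d)=b+(\Gamma\cap M\Z^d).
\end{equation}
Choose generators $a_1,\dots,a_r\in2M\Z^d$ of the rays of $\Delta$. Write
$\alpha(u):=\sum u_ia_i$ and, for $\ell\in\Delta$,
\[
U_\ell:=\{u\in\N^r\mid \ell\cup\supp u\in\Delta\}.
\]
We use the box decomposition familiar from Ehrhart theory. A {\em box point} is a
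lattice point $\beta=\sum_{i\in\ell(\beta)}\lambda_ia_i$ with $\ell(\beta)\in\Delta$
and $0<\lambda_i<1$. There are finitely many, including $0$. Express a point of $\Gamma$
by the generators of the smallest face containing it, and split the coefficients into
fractional and integral parts. This shows that
\[
\Gamma=\bigsqcup_\beta\big(\beta+\alpha(U_{\ell(\beta)})\big).
\]
Each of these tiles lies in a single class modulo $M\Z^d$. By (\ref{shift}), we may
discard the tiles in the class of $b$ and replace them by the $b$-translates of the
tiles in the class of $0$. For every $\ell\in\Delta$, the point
$\frac12\alpha(e_\ell)$ is a box point in the class of $0$. So the new tiling
contains the tile $\alpha(U_\emptyset)$ and, in addition, one tile
\[
p_\ell+\alpha(U_\ell),\qquad p_\ell:=b+\tfrac12\alpha(e_\ell),
\]
for each $\ell\in\Delta$, including $\ell=\emptyset$.

{\em Step 3: Cutting the tiles.}\\
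For each $\ell\in F$, partition $\{\ell\}\cup\Delta_{>\ell}$ into the block $\{\ell\}$
and further blocks with tops in $F$. If $B$ is one of these blocks and $\rho$ is its
root, then
\[
\{u\in\N^r\mid\ell\cup\supp u\in B\}
\;=\;e_{\rho\setminus\ell}+\bigcup_{m\text{ top of }B}\N^m .
\]
These sets partition $U_\ell$, and $\alpha$ is injective on
$U_\emptyset\supseteq U_\ell$. We cut the tile $p_\ell+\alpha(U_\ell)$ accordingly.
The result is a decomposition
\begin{equation}\label{tiling}
\Gamma=\bigsqcup_{j=0}^s\big(q_j+\alpha(V_j)\big),\qquad
V_j=\bigcup_{m\in F_j}\N^m,
\end{equation}
with $q_0=0$ and $V_0=U_\emptyset$. Each $F_j$ is either a non-empty set of cells or
the set of tops of a block. In both cases it is an antichain contained in $F$.
Because of the blocks $\{\ell\}$, we have $\bigcup_jF_j=F$.

{\em Step 4: The ideal.}\\
Take variables $x_1,\dots,x_r,y_1,\dots,y_s$ of degrees $a_1,\dots,a_r,q_1,\dots,q_s$.
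These are non-zero elements of $\Gamma$, so the corresponding map $\CA$ satisfies
$(\ker\CA)\cap\N^n=0$. Let $I_j\subseteq\C[x_1,\dots,x_r]$ be the squarefree monomial
ideal whose standard monomials have the exponents $V_j$. Then $I_0\subseteq I_j$.
For the ideal
\[
I:=(I_0)+\sum_{j=1}^s(y_jI_j)+(y_1,\dots,y_s)^2
\]
we therefore have, as $\C[x]$-modules,
\[
S/I=\C[x]/I_0\;\oplus\;\bigoplus_{j=1}^s y_j\cdot\C[x]/I_j .
\]
By (\ref{tiling}), $\CA$ maps $T$ bijectively onto $\Gamma$. As
$\CA(\N^n)\subseteq\Gamma$, it follows that $\CA(\N^n)=\Gamma$ and that $I$ is
$\CA$-graded. The $y_j$ are nilpotent, so $\Delta(I)=\Delta$, and $F(I)$ can be read off
from the associated primes of the summands over $\C[x]$. Each $I_j$ is radical, with
minimal primes indexed by $F_j$. Hence $F(I)=\bigcup_jF_j=F$.
\qed

\para{restrictions}
Restrictions on $F(I)$ now follow by counting. For $d=2$, part (a) below is Altmann's
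theorem. Part (b) is the optimal substitute for the chain property when there is only
one minimal prime, as in his example.

{\bf Corollary:}
{\em Let $I$ be an $\CA$-graded monomial ideal, and let $\ell\in F(I)$ with
$k:=d-\#\ell\geq1$.
\begin{itemize}
\item[\rm(a)] If $\ell$ is a ridge in the boundary of $C$, then it is contained in a wall
belonging to $F(I)$.
\item[\rm(b)] If $\sqrt I$ is prime, then there is an $m\in F(I)$ with
$m\supsetneq\ell$ and $\#m-\#\ell\leq\lceil k/2\rceil$. This bound is sharp for all
$1\leq k\leq d$.
\end{itemize}}

{\bf Proof:}
Partition $\Delta(I)_{>\ell}$ into blocks with tops in $F(I)$. The faces
$\ell\cup\{i\}$ are minimal in this set, so they are the roots of different blocks.

(a) The link of $\ell$ is a path. Thus $\ell$ lies in $t$ cells and $t+1$ walls for some
$t$. If none of these walls were in $F(I)$, each of their $t+1$ blocks would contain one
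of the $t$ cells.

(b) Let $g$ be the minimum of $\#m-\#\ell$ over all $m\in F(I)$ with $m\supsetneq\ell$.
Each of the $k$ blocks with a root $\ell\cup\{i\}$ contains at least $g-1$ of the
$\binom k2$ faces $\ell\cup\{i,j\}$. So $g\leq(k+1)/2$, i.e., $g\leq\lceil k/2\rceil$.
On the other hand, it is proved in \cite{BHKTY} that the non-empty subsets of a $k$-set
can be partitioned into intervals whose tops have at least $\lceil k/2\rceil$ elements.
Hence $\{\ell\}\cup\{m\supsetneq\ell\mid\#m-\#\ell\geq\lceil k/2\rceil\}$ is admissible
in a triangulation with a single cell.
\qed

\section{Prescribed embedded primes}\label{sec-prescribe}

\para{halfopen}
The first lemma reduces the search for a partition of $\Delta_{>\ell}$ to a convex
part of $C$. It is the usual decomposition into half-open cones, cf.\ \cite{KV}.

{\bf Lemma:}
{\em Let $\Delta$ be a triangulation, let $K$ be a convex cone that is a non-empty union
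of cells, and let $\ell$ be a face contained in $K$. Then the faces in $\Delta_{>\ell}$
that are not contained in $K$ can be partitioned into intervals whose tops are cells.}

{\bf Proof:}
Choose $\xi$ in the interior of $K$ and outside all hyperplanes spanned by walls. For a
cell $\sigma$, expand $\xi$ in generators of its rays, and let
$\rho(\sigma)\subseteq\sigma$ index the negative coefficients. Let $p$ be a relative
interior point of a face $m$. For small $\varepsilon>0$, the point $p+\varepsilon\xi$
lies in the interior of exactly one cell, and this cell is $\sigma$ if and only if
$\rho(\sigma)\subseteq m\subseteq\sigma$. By convexity, this cell is contained in $K$ if
and only if $m$ is. So the faces not contained in $K$ are partitioned by the intervals
$[\rho(\sigma),\sigma]$ with $\sigma\not\subseteq K$. Intersecting with $\Delta_{>\ell}$
leaves the intervals $[\rho(\sigma)\cup\ell,\sigma]$ with
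$\ell\subseteq\sigma\not\subseteq K$.
\qed

\para{polytope}
The second lemma is where the difference between dimensions two and three enters.

{\bf Lemma:}
{\em For each $k\geq3$, there is a rational simplicial $k$-polytope $Q_k$ with a facet
$\omega_k$ such that the non-empty proper faces other than $\omega_k$ can be partitioned
into blocks whose tops are facets.}

{\bf Proof:}
Begin with the $k$-dimensional cross-polytope. Label its vertices by $\Z/2k\Z$ so that
$i$ and $i+k$ are antipodal. For a facet $\varphi$, put
\[
\rho(\varphi):=\{i\in\varphi\mid i-1\notin\varphi\}\neq\emptyset .
\]
We claim that the intervals $[\rho(\varphi),\varphi]$ partition the non-empty proper
faces. Encode a facet as the set where a function $\chi:\Z/2k\Z\to\{\pm1\}$ with
$\chi(i+k)=-\chi(i)$ is positive. For a face $m\neq\emptyset$, the condition
$m\subseteq\varphi$ prescribes $\chi$ on $m\cup(m+k)$. The further condition
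$\rho(\varphi)\subseteq m$ says that $\chi(i)=\chi(i-1)$ for all other $i$. There is
exactly one such $\chi$, which proves the claim.

We now create a spare facet. To {\em stack} a facet means to add a rational vertex just
beyond it. Take $\varphi=\{1,\dots,k\}$, for which $\rho(\varphi)=\{1\}$. Stack
$\varphi$ with a vertex $p$, and then stack $\psi:=(\varphi\setminus\{2\})\cup\{p\}$ with
a vertex $q$. This gives $Q_k$. Call a face new if it contains $p$ or $q$.

We keep all intervals except $[\{1\},\varphi]$. The faces that remain to be covered
are partitioned by the two intervals
\[
\big[\{p\},\,(\varphi\setminus\{1\})\cup\{p\}\big],\qquad
\big[\{q\},\,(\psi\setminus\{1\})\cup\{q\}\big]
\]
and by the block $B$ of all faces that contain $1$ and lie in a new facet. Since
$k\geq3$, we may define
\[
\omega_k:=(\psi\setminus\{3\})\cup\{q\}\supseteq\{1,p,q\}.
\]
This is a top of $B$. For $i\in\omega_k\setminus\{1\}$, the face
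$\omega_k\setminus\{i\}$ is new and contains $1$, so the second facet through it also
belongs to $B$. Hence $B\setminus\{\omega_k\}$ is still a block whose tops are facets.
\qed

\para{universal}
{\bf Theorem:}
{\em Let $E$ be a set of non-maximal faces of a triangulation $\Delta$ of $C$. The
following are equivalent.
\begin{itemize}
\item[\rm(a)] There are an $\CA$ and an $\CA$-graded monomial ideal $I$ such that
$\Delta(I)$ refines $\Delta$, keeps all its non-maximal faces, and the embedded primes
of $I$ are exactly the $P^{(\ell)}$ with $\ell\in E$.
\item[\rm(b)] Each ridge in $E$ that lies in the boundary of $C$ is contained in a wall
in $E$.
\end{itemize}
In {\rm(a)}, one can achieve $\CA(\N^n)=C\cap\Z^d$.}

{\bf Proof:}
By Corollary \pref{restrictions}, (a) implies (b). Assume (b). By Theorem
\pref{classification}, it suffices to find a refinement $\Delta'$ that keeps the
non-maximal faces of $\Delta$, and in which $E$ together with the cells is admissible.

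{\em Step 1: A separate cell for each $\ell\in E$.}\\
Let $Q$ be a rational simplicial $d$-polytope with a facet $\omega$. Projection from a
rational point just beyond $\omega$ gives the Schlegel diagram. It is a triangulation
of $\omega$ whose faces are the proper faces of $Q$ other than $\omega$, and it does not
subdivide the boundary of $\omega$. Given a bijection between the vertices of $\omega$
and the rays of a cell, we can transfer this triangulation linearly to that cell. All
other faces are left intact. We call this {\em inserting} $(Q,\omega)$.

Insert a $d$-dimensional cross-polytope into every cell $\sigma$ of $\Delta$. If $i'$
denotes the antipode of $i\in\sigma$, then the new cells are
$\ell\cup\{i'\mid i\in\sigma\setminus\ell\}$ with $\ell\subsetneq\sigma$. So for each
$\ell\in E$ we can choose a new cell $K_\ell$ whose set of old rays is exactly $\ell$.
These cells are pairwise distinct.

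{\em Step 2: Faces with $k:=d-\#\ell\geq3$.}\\
For such an $\ell\in E$, let $Q$ be the free sum of $Q_k$ and a cross-polytope of
dimension $d-k$, and let $\ell_0$ be a facet of the latter. If $k=d$, take $Q=Q_k$ and
$\ell_0=\emptyset$. The boundary complex of $Q$ is the join of the boundary complexes of
the summands. Insert $(Q,\ell_0\cup\omega_k)$ into $K_\ell$, matching $\ell_0$ with
$\ell$. Doing this for all these $\ell$ yields $\Delta'$.

The faces in $\Delta'_{>\ell}$ that lie in the cone $K_\ell$ are the $\ell\cup m$, where
$m\neq\omega_k$ is a non-empty proper face of $Q_k$. Lemma \pref{polytope} partitions
them into blocks whose tops are cells. Lemma \pref{halfopen}, applied to $\Delta'$ and
$K_\ell$, does the same for the rest of $\Delta'_{>\ell}$.

{\em Step 3: Walls and ridges.}\\
If $\ell\in E$ is a wall, then $\Delta'_{>\ell}$ consists of cells, and we use blocks
with one element. If $\ell\in E$ is a ridge, then the walls and cells in
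$\Delta'_{>\ell}$ are the vertices and edges of its link. For an interior ridge, the link
is a cycle. We orient it and pair each vertex with its outgoing edge. For a boundary
ridge, the link is a path, and by (b) one of its vertices $w$ belongs to $E$. We use the
block $\{w\}$ and pair each other vertex with the edge leading towards $w$.
\qed

\para{dimensions}
{\bf Corollary:}
{\em Let $d\geq3$ and $D\subseteq\{0,\dots,d-1\}$. There are an $\CA$ with
$\CA(\N^n)=\N^d$ and an $\CA$-graded monomial ideal that has exactly one embedded prime
of each dimension in $D$, and no other embedded primes.}

{\bf Proof:}
Take a triangulation of $\R^d_{\geq0}$ with an interior ray. Let $E$ contain one face of
each cardinality in $D$. If $d-2\in D$, choose the ridge so that it contains the interior
ray, which is possible as $d-2\geq1$. Then condition (b) of Theorem \pref{universal} is
vacuous.
\qed

\section{A counterexample in seven variables}\label{sec-seven}

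\para{seven}
The proof of Theorem \pref{classification} spends one variable on each tile. One can
save variables by letting products of a few variables generate the tiles. Grade
$\C[x_1,x_2,x_3,z,y_1,y_2,y_3]$ by the columns of
\[
\CA=\begin{pmatrix}
9&0&0&3&6&3&3\\
0&9&0&3&2&5&2\\
0&0&9&3&1&1&4
\end{pmatrix}.
\]
All column sums are equal, so the toric ideal defines a surface in $\mathbb P^6$. Let $I$
be generated by the following $19$ monomials, where $k\in\Z/3\Z$:
\[
x_1x_2x_3,\quad y_{k+1}y_{k+2}\,x_k,\quad y_k^2\,x_{k+1}x_{k+2},\quad y_k^3\,x_{k+2},\quad
y_ky_{k+1}^2,\quad y_k^4,\quad y_k^3y_{k+1}.
\]

{\bf Theorem:}
{\em The ideal $I$ is $\CA$-graded. Its associated primes are the three ideals
$(y_1,y_2,y_3,x_k)$ of height $4$ and the ideal $(y_1,y_2,y_3,x_1,x_2,x_3)$ of height
$6$. Consequently, $\CA$-graded monomial ideals without the chain property exist for all
$d\geq3$ and $n\geq d+4$.}

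{\bf Proof:}
{\em Step 1: The standard monomials.}\\
Every monomial of degree four in the $y_k$ is divisible by one of the last nine
generators. The standard monomials are the products $g\,w\,z^j$, where $g$ is one of the
$17$ monomials in the table below, $j\geq0$, and $w$ is a monomial in $x_1,x_2,x_3$
outside the ideal $I_g$. The last three columns will be used in Step 3.
\[
\begin{array}{l|l|c|l|l}
g&I_g&\mbox{class}&g_0&\mu\\ \hline
1&(x_1x_2x_3)&0&1&w\\ \hline
y_k&(x_1x_2x_3)&1,4,7&y_k&w\\ \hline
y_{k+1}y_{k+2}&(x_k)&2,8,5&y_{k+1}y_{k+2}&w\\
y_k^2&(x_{k+1}x_{k+2})&2,8,5&y_{k+1}y_{k+2}&x_kw\\ \hline
y_1y_2y_3&(x_1,x_2,x_3)&3&y_1y_2y_3&1\\
y_k^3&(x_{k+2})&3&y_1y_2y_3&x_kw\\ \hline
y_2^2y_3&(x_1)&6&y_2^2y_3&w\\
y_1^2y_2&(x_3)&6&y_2^2y_3&x_1w\\
y_3^2y_1&(x_2)&6&y_2^2y_3&x_1x_3w
\end{array}
\]
Thus $S/I=\bigoplus_g g\cdot\C[x,z]/I_g$ as a $\C[x,z]$-module. Since the $y_k$ are
nilpotent, this gives the stated associated primes.

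{\em Step 2: Each degree in $\CA(\N^7)$ contains a standard monomial.}\\
Write $\sim$ for equality of $\CA$-degrees. From the matrix we read off
\begin{equation}\label{relz}
x_1x_2x_3\sim z^3,\qquad
y_{k+1}y_{k+2}x_k\sim y_k^2z,\qquad
y_k^2x_{k+1}x_{k+2}\sim y_{k+1}y_{k+2}z^2,
\end{equation}
\begin{equation}\label{relcycle}
y_k^3x_{k+2}\sim y_{k+2}^3x_k,
\end{equation}
\begin{equation}\label{rely}
\begin{array}{lll}
y_1y_2^2\sim x_1x_2z,\quad&y_1^4\sim y_2x_1^2z,\quad&y_1^3y_2\sim y_3x_1^2x_2,\\
y_2y_3^2\sim z^3,&y_2^4\sim y_3x_1x_2^2,&y_2^3y_3\sim y_1x_2z^2,\\
y_3y_1^2\sim x_1z^2,&y_3^4\sim y_1x_3z^2,&y_3^3y_1\sim y_2x_1x_3z.
\end{array}
\end{equation}
Among the monomials of a given $\CA$-degree, consider those of least total degree in the
$y_k$, and choose one of them with the largest exponent of $z$. By (\ref{relz}) and
(\ref{rely}), the only generators of $I$ that can divide it are the $y_k^3x_{k+2}$.
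Suppose that one of these does. Then the $y$-part of our monomial is $y_k^3$. Moreover,
$x_{k+1}$ does not occur in it, since $y_k^2x_{k+1}x_{k+2}$ is not a divisor. So
(\ref{relcycle}) turns it into a monomial $y_{k+2}^3wz^j$ with $x_{k+1}\nmid w$, which is
standard.

{\em Step 3: A standard monomial is determined by its degree.}\\
Define the class of a degree $(q_1,q_2,q_3)$ as $q_2-q_3\in\Z/9\Z$. The variables $x_k$
and $z$ have class $0$, while $y_1,y_2,y_3$ have classes $1,4,7$. This gives the third
column of the table, in which triples refer to $k=1,2,3$. The fourth column selects one
monomial $g_0$ for each class. By the middle relation in (\ref{relz}),
\[
\deg(g\,w\,z^j)\equiv\deg(g_0\,\mu)\pmod{\Z\cdot\deg z}.
\]
In every row, $\mu$ is a monomial in $x_1,x_2,x_3$ that is not divisible by $x_1x_2x_3$.
Such a monomial is determined by its degree modulo $\Z\cdot(3,3,3)$. Hence the degree of
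$gwz^j$ determines $g_0$ and $\mu$. Within each class, the support of $\mu$ determines $g$:
\begin{itemize}
\item In the classes $2,8,5$, the two rows differ in whether $x_k$ divides $\mu$.
\item In the class $3$, the support is empty for $y_1y_2y_3$, and it is $\{k\}$ or
$\{k,k+1\}$ for $y_k^3$.
\item In the class $6$, the support omits $1$ in the first row, contains $1$ but not $3$
in the second, and contains both in the third.
\end{itemize}
Now $g$ and $\mu$ determine $w$, and the degree determines $j$.

{\em Step 4: Larger $d$ and $n$.}\\
Adjoining a free variable whose degree spans a new direct summand $\Z$ raises $d$ and $n$
by one and keeps all heights. Adjoining a variable of the same degree as $z$, and putting
it into the ideal, raises $n$ and all heights by one and keeps $d$. Both operations
preserve the $\CA$-graded property and the failure of the chain property.
\qed

\para{open}
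The example shows the cyclic pairing from Step 3 of \pref{universal} in its smallest
form. The triangulation $\Delta(I)$ has the three cells $\{z,x_k,x_{k+1}\}$ around the
interior ridge $\{z\}$. In the degree of $y_1y_2y_3$, the Laurent monomials
$y_k^3z/x_k$ give the three blocks $\big[\{z,x_k\},\{z,x_k,x_{k+1}\}\big]$.

By \pref{restrictions} and \pref{height}, the chain property holds if $d\leq2$ or
$c\leq2$. So the least number of variables of a counterexample is six or seven.

{\bf Open problem:}
Does every $\CA$-graded monomial ideal of codimension three have the chain property?

\end{document}
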